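\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title{Non-integrability of $n$-centre billiards with an arbitrary straight wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A particle of positive energy moves in a half-plane containing $n$ attracting centres and bounces on the boundary line. We prove that, if the exponents of the potential lie in $[1,2]$, the Kepler billiard is the only analytically integrable system of this kind, for every position of the wall and every positive energy. For two or more Newtonian centres, and for Boltzmann's potential with arbitrary positive coefficients, the billiard map always contains full shifts on arbitrarily many symbols. For a single centre we determine exactly when there is chaos. For every exponent larger than $2$ we find a two-centre billiard map which is not chaotic.
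\end{abstract}
\maketitle

\section{Introduction}

In a mechanical billiard, a particle follows Newton's equation inside a domain and is reflected elastically at the boundary. An early example is due to Boltzmann \cite{Bol}, who took a half-plane and the potential $1/|q|+\beta/|q|^2$, expecting ergodic motion. For $\beta=0$ one gets the \emph{Kepler billiard}, which turned out to be integrable \cite{GJ}. For small $\beta$ and negative energy, invariant curves persist \cite{Fel}.

We study the following larger family. Let $\ell=\{q_2=-d\}$ be the \emph{wall}, let $\Pi=\{q\in\R^2:q_2>-d\}$, and let $c_1,\dots,c_n\in\Pi$ be distinct points, the \emph{centres}. Between impacts the motion obeys
\begin{equation}\label{eq:motion}
\ddot q=\nabla V(q),\qquad \tfrac12|\dot q|^2-V(q)=h>0,\qquad V(q)=\sum_{i=1}^n\sum_{j}\frac{m_{ij}}{|q-c_i|^{\alpha_{ij}}},
\end{equation}
where the sums are finite, $m_{ij}>0$ and $\alpha_{ij}\ge1$. The \emph{order} of $c_i$ is $\alpha_i=\max_j\alpha_{ij}$, and $c_i$ is \emph{Newtonian} if $\alpha_i=1$. Without a wall, the system is chaotic for $n\ge3$ (see \cite{KK,BK}). This does not settle the behaviour of the billiard map, which sees only the orbits that return to $\ell$.

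Baranzini \cite{Bar} asked whether this family has integrable members besides the Kepler billiard. For $n\ge2$ he proved analytic non-integrability, and a semi-conjugacy with a Bernoulli shift, when the wall is far enough from the centres. For two Newtonian centres he replaced this hypothesis by an admissibility condition on $\ell$. He also noted that the argument for distant walls adapts to one centre of order larger than $4/3$. De Blasi, Takeuchi and Terracini \cite{DTT} proved that Boltzmann's billiard has infinite entropy for small $\beta>0$. Baranzini and Terracini \cite{BT} obtained infinite entropy for two Newtonian centres in every bounded $C^1$ domain containing the segment between them, other than a confocal ellipse.

The restrictions in \cite{Bar,DTT} have a common origin. The wall is concave in the Jacobi--Maupertuis metric, so a length minimizer in $\overline\Pi$ may slide along it and fail to be a billiard trajectory. Our aim is to describe what happens when sliding cannot be ruled out in advance.

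\subsection{Main results}

Let $\Sigma$ be the open strip of states of energy $h$ based on $\ell$ and pointing into $\Pi$. The \emph{billiard map} $\Phi$ is defined at the states whose next contact with $\ell$ exists and is transversal, and it returns the reflected state. We call $\Phi$ \emph{analytically integrable} if there is a non-constant real-analytic $I\colon\Sigma\to\R$ with $I\circ\Phi=I$ wherever $\Phi$ is defined. Nothing is required of $I$ at the boundary of $\Sigma$ or at infinity. We call $\Phi$ \emph{chaotic} if it has positive topological entropy on some compact set $\Lambda=\Phi(\Lambda)$.

Collisions with Newtonian centres are regularized. This does not change the continuous first integrals, because the colliding states lie on countably many curves.

\begin{thm}\label{thm:rigid}
Assume that $\alpha_i\le2$ for all $i$. For every $h>0$ and every wall, $\Phi$ is analytically integrable if and only if $n=1$ and $\alpha_1=1$.
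\end{thm}

Let $\mathcal C$ be the convex hull of the centres. If $n\ge2$ or $\alpha_1>2$, there is a unique loop $\Gamma$ of least Jacobi--Maupertuis length going once around $\mathcal C$ (see Section \ref{sec:symbolic}). It does not depend on the wall. For one centre it is the circular orbit of energy $h$.

\begin{thm}\label{thm:shift}
Let $h>0$ and assume one of the following.
\begin{itemize}
\item[(a)] $n\ge2$ and all the centres are Newtonian.
\item[(b)] Some centre has order exactly $2$.
\item[(c)] $n\ge2$ or $\alpha_1>2$, and $\ell\cap\Gamma=\emptyset$.
\end{itemize}
Then, for every $N$, there is a compact invariant set of collision-free orbits on which $\Phi$ is topologically conjugate to the full shift on $N$ symbols. Moreover, $\Phi$ is not analytically integrable.
\end{thm}

\begin{rem}
Since $\Gamma$ is compact, (c) contains \cite[Theorem 1]{Bar}, and it gives a conjugacy and infinite entropy. Cases (a) and (b) put no condition on the wall. Case (b) includes Boltzmann's billiard for all $\beta>0$, although, unlike \cite{DTT}, we use only large winding numbers. For two Newtonian centres our construction is essentially that of \cite{BT}, where the impacts are placed near a minimum of $|q-c_1|+|q-c_2|$ on the boundary. We replace this function by one that exists without separation of variables.
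\end{rem}

The last result shows that, for orders above $2$, chaos does depend on the position of the wall.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $n=1$, $\alpha_1>1$ and $h>0$. Then $\Phi$ is chaotic, unless $\alpha_1>2$ and $\ell\cap\Gamma\ne\emptyset$. In that case every compact invariant set has at most two points.
\item[(b)] For every $\alpha>2$ there are a potential $m_1|q-c_1|^{-\alpha}+m_2|q-c_2|^{-\alpha}$ with $c_1\neq c_2$, an energy $h>0$ and a wall such that every compact invariant set of $\Phi$ has at most four points.
\end{itemize}
\end{thm}

\begin{rem}
Two questions are left open, both for walls that meet $\Gamma$. If $n\ge2$ and the orders are smaller than $2$ but not all equal to $1$, we prove non-integrability but not chaos. If some order exceeds $2$ and none equals $2$, we do not decide analytic integrability.
\end{rem}

Section \ref{sec:setup} prepares the geometric tools. Section \ref{sec:weak} contains the main step of Theorem \ref{thm:rigid}, in which sliding is itself turned into an obstruction to integrability. Theorem \ref{thm:shift} is proved in Section \ref{sec:symbolic}. Section \ref{sec:one} proves Theorem \ref{thm:sharp} and completes the proof of Theorem \ref{thm:rigid}. The Appendix recalls the Kepler integral.

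\section{Geometric set-up and the JM metric}\label{sec:setup}

\subsection{Curvature and collisions}

Solutions of \eqref{eq:motion}, which we call \emph{trajectories}, are reparametrized geodesics of the Jacobi--Maupertuis (JM) metric $\rho^2|dq|^2$, where $\rho=\sqrt{2(h+V)}$. Lengths and the convexity of boundaries refer to this metric. Discs and half-planes are Euclidean.

Parts (a) and (b) below are known \cite{KK,Bar}. Part (c) is an analogue of J\o rgensen's theorem on the hyperbolic metric \cite{Jor}.

\begin{lemma}[Curvatures]\label{lem:curv}
\begin{itemize}
\item[(a)] The Gaussian curvature is negative.
\item[(b)] The boundary of an open half-plane without centres is strictly convex, unless it contains all the centres, in which case it is geodesic. In particular $\ell$ is strictly concave as seen from $\Pi$.
\item[(c)] If all $\alpha_i\le4$, the boundary of an open disc without centres is strictly convex.
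\end{itemize}
\end{lemma}
\begin{proof}
Write $h+V=\sum e^{u_k}$ with $u_0=\log h$ and all $u_k$ harmonic. Then $\Delta\log(h+V)$ is the variance of the vectors $\nabla u_k$ for the weights $e^{u_k}/(h+V)$. It is positive, since $\nabla u_0=0\neq\nabla u_1$. This gives (a).

The geodesic curvature of a circle of radius $R\le\infty$ with outer normal $e$ has the sign of
\begin{equation}\label{eq:circle}
\frac1R+\partial_e\log\rho=\frac1R-\sum_{i,j}w_{ij}\frac{\alpha_{ij}}2\frac{\langle q-c_i,e\rangle}{|q-c_i|^2},\qquad w_{ij}=\frac{m_{ij}|q-c_i|^{-\alpha_{ij}}}{h+V}.
\end{equation}
If $c_i$ is not inside the circle, then $\langle q-c_i,e\rangle\le|q-c_i|^2/(2R)$. As $\sum w_{ij}<1$, (b) and (c) follow.
\end{proof}

A centre of order $\alpha\ge2$ is at infinite distance. A centre of order $\alpha<2$ is at finite distance, and near it the metric is $1+o(1)$ times that of a flat cone of total angle $\pi(2-\alpha)\le\pi$. Angles at the centre are measured in this cone.

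A trajectory colliding with such a centre at $t=0$ has a limiting direction. Indeed, in polar coordinates $(r,\phi)$ we have $\frac{d^2}{dt^2}r^2\to+\infty$, so $r$ is monotone and $r\ge|t|$ for small $|t|$. The angular momentum tends to $0$ and has derivative $O(r)$. Hence $\dot\phi=O(|t|/r)$ is bounded.

At a Newtonian centre the metric is analytic and non-degenerate in the Levi-Civita coordinate $\sqrt{q-c_i}$. In this coordinate, the two banks of a slit along a collision trajectory form a single smooth geodesic.

\subsection{Tables and length-minimizers}

For a connected open subset $U$ of $\R^2\setminus\{c_1,\dots,c_n\}$, or of a covering of this set, let $\overline U$ be its completion in the intrinsic JM distance. Thus a slit has two banks in $\overline U$.

\begin{definition}
A \emph{table} is such a completion $\overline U$, with $U$ lying over $\Pi$, which is a surface with corners. Its boundary must consist of finitely many \emph{wall sides}, which are disjoint closed intervals lying over $\ell$, and finitely many \emph{free sides}, subject to these conditions:
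\begin{itemize}
\item each free side is geodesic or strictly convex;
\item at each endpoint of a wall side, a geodesic free side leaves at a right angle;
\item adjacent free sides meet at an angle smaller than $\pi$.
\end{itemize}
The two banks of a slit ending at a Newtonian centre count as one free side.
\end{definition}

Following an idea of \cite{BFK}, we treat the billiard by CAT(0) geometry. We use these facts on proper CAT(0) spaces \cite[Chapters II.1--II.3, II.6, II.8]{BH}.
\begin{itemize}
\item The segment $[x,y]$ is unique and depends continuously on $x,y$. Local geodesics are minimizing. The distance, denoted by $\delta$, is jointly convex and satisfies the first variation formula. Balls are strictly convex.
\item Two distinct geodesic lines at bounded distance bound a flat strip. For an isometry $g$ without fixed points, the minimum points of $\delta(x,gx)$ are exactly the points of the lines translated by $g$, its \emph{axes}. Any two axes are at bounded distance.
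\item Adding the boundary at infinity gives a compact space. As $z$ tends to a boundary point $\xi$, the segment $[x,z]$ tends to the ray from $x$ to $\xi$, and $\delta(x,z)-\delta(o,z)$ tends to a convex function of $x$, the Busemann function. Both limits are locally uniform in $x$.
\end{itemize}

\begin{lemma}\label{lem:table}
Let $Y$ be the universal cover of a table.
\begin{itemize}
\item[(a)] $Y$ is a proper CAT(0) space without flat strips, and its wall sides are geodesics of $Y$.
\item[(b)] A segment either lies in a free side, or meets the free sides at most at its endpoints. It meets each wall side in a connected set. It is a $C^1$ concatenation of trajectories and intervals of the wall.
\item[(c)] Let $x$ minimize $\delta(y,\cdot)+\delta(\cdot,z)$ on a wall side containing neither $y$ nor $z$. If $x$ is an endpoint of that side, then $[x,y]$ and $[x,z]$ lie in the free side leaving $x$. Otherwise, the path $[y,x]\cup[x,z]$ either has a transversal elastic reflection at $x$, or is a geodesic tangent to the wall at $x$.
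\end{itemize}
\end{lemma}
\begin{proof}
A compact Riemannian disc with smooth boundary and non-positive curvature is CAT(0), whatever the curvature of its boundary, by \cite{ABB} and the Cartan--Hadamard theorem. Exhaust the universal cover of $U$ by such discs. Their distances decrease to $\delta$, so the CAT(0) four-point condition passes to the completion $Y$, which is therefore CAT(0) \cite[II.3.9]{BH}. It is complete and locally compact, hence proper. Lemma \ref{lem:curv}(a) excludes flat strips. Near the concave wall the orthogonal projection onto it does not increase lengths, so wall sides are local geodesics. This proves (a).

A segment cannot pass through a corner of angle less than $\pi$, and cannot have a corner itself, since it could then be shortened. If it touches a free side at an interior point, it is locally a trajectory tangent to that side. The side is then geodesic and contains the segment. The remaining claims in (b) follow from (a) and the uniqueness of segments.

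For (c), let $e_y,e_z$ be the unit initial directions of $[x,y]$ and $[x,z]$. The derivative of the sum in a direction $e$ along the wall is $-\langle e,e_y+e_z\rangle$. At a right-angled corner it is negative unless $e_y,e_z\perp e$. At an interior point it must vanish.
\end{proof}

We shall produce tables by cutting from the centres to the wall.

\begin{lemma}\label{lem:cuts}
Let $U_0$ be either $\Pi$, or $\Pi$ slit along a simple trajectory $S\subset\Pi$ joining two Newtonian centres. Each centre $c_i\in U_0$ is joined to $\ell$ by a trajectory $\sigma_i\subset U_0$, its \emph{cut}, which realizes the distance in $U_0$ from each of its points to $\ell$. The cuts are pairwise disjoint and orthogonal to $\ell$.
\end{lemma}
\begin{proof}
A shortest path to $\ell$ ends orthogonally. It does not pass through a centre, where the total angle is at most $\pi$, and it does not touch the geodesic boundary formed by $S$. If $\alpha_i<2$, take such a path from $c_i$.

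If $\alpha_i\ge2$, take shortest paths from points tending to $c_i$, and parametrize them starting from $\ell$. The distance to $\ell$ is bounded on a small circle around $c_i$. So the paths start in a bounded set and stay inside the circle after a bounded length. A subsequence converges to a ray tending to $c_i$.

Shortest paths have no corners. Hence two shortest paths to the wall which meet, other than at a common starting point away from the wall, are contained one in the other. This gives disjointness.
\end{proof}

\subsection{Hyperbolicity}

On $\Sigma$ we use the JM arclength $s$ of $\ell$ and $p=\cos\psi$, where $\psi$ is the angle between the velocity and $\ell$. Slopes refer to the coordinates $(s,p)$. An \emph{arc} is a trajectory in $\Pi$ between two consecutive contacts with $\ell$, both transversal.

There are no conjugate points. So the arcs near a given one have a length $H(s,s')$, with $p=-H_1$, $p'=H_2$ and $H_{12}\ne0$. The second variation formula reads
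\begin{equation}\label{eq:hess}
d^2H=\int(\dot J^2-\kappa_{JM}J^2)+\kappa\sin\psi\,ds^2+\kappa'\sin\psi'\,ds'^2 .
\end{equation}
Here $J$ is the normal Jacobi field of the variation, $\kappa_{JM}\le 0$ is the Gaussian curvature, and $\kappa,\kappa'>0$ measure the concavity of $\ell$ at the endpoints. Thus $d^2H$ is positive definite. We deduce a version of the classical obstruction to integrability \cite{Mos}.

\begin{lemma}\label{lem:hyp}
Periodic points of $\Phi$ are hyperbolic. Their unstable manifolds have positive slope and their stable manifolds have negative slope. An analytic first integral is constant as soon as it is constant on a $C^1$ curve of negative slope through a non-periodic point of such an unstable manifold. In particular, a homoclinic or heteroclinic orbit excludes analytic integrability.
\end{lemma}
\begin{proof}
We have
\[
D\Phi=-\frac1{H_{12}}\begin{pmatrix}H_{11}&1\\ \det d^2H&H_{22}\end{pmatrix}.
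\]
Up to sign, this matrix has positive entries and determinant $1$. This gives the first two claims.

The given curve is transversal to the unstable manifold. By the inclination lemma, pieces of its backward iterates converge to the local stable manifold, while being disjoint from it. On each short segment transversal to that manifold, $I$ takes the same value on a set with an accumulation point. So $I$ is constant on an open set, and hence on $\Sigma$. For the last claim, take a piece of stable manifold as the curve.
\end{proof}

\begin{lemma}\label{lem:unique}
Consider two orbits in a compact invariant set of $\Phi$. Suppose that they lift to the universal cover of a table so that, for every $j\in\Z$, their $j$-th impacts lie on the same wall side. Then they coincide.
\end{lemma}
\begin{proof}
Denote the orbits by $(s_j,p_j)$ and $(\bar s_j,\bar p_j)$. Put $z_j=(s_j,s_{j+1})$, $\bar z_j=(\bar s_j,\bar s_{j+1})$ and $E_j=(s_j-\bar s_j)(p_j-\bar p_j)$. The distance $H^j$ between points of the $j$-th and $(j+1)$-th sides is convex. By \eqref{eq:hess} and compactness, it is uniformly convex on a neighbourhood of $z_j$ of uniform size. So, for some $c>0$,
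\[
E_{j+1}-E_j=\langle\nabla H^j(z_j)-\nabla H^j(\bar z_j),z_j-\bar z_j\rangle\ge c\min\{1,|z_j-\bar z_j|^2\}.
\]
As $E_j$ is bounded, $z_j-\bar z_j\to0$ for $j\to\pm\infty$. Then $E_j\to0$ in both directions, and all the increments vanish.
\end{proof}

\section{The case of several weak centres}\label{sec:weak}

In this section we prove the following statement.

\begin{prop}\label{prop:weak}
If $n\ge2$ and all $\alpha_i<2$, then $\Phi$ is not analytically integrable.
\end{prop}

We first isolate a table with three wall sides. In it we minimize length among paths connecting two periodic orbits, in the manner of Morse \cite{Mor}. The minimizer may slide, and then the obstruction comes from the trajectories tangent to the wall.

\subsection{A table with three wall sides}

A \emph{gate} is an arc orthogonal to the wall at both ends. It gives a periodic orbit of $\Phi$.

\begin{lemma}\label{lem:three}
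Under the hypotheses of Proposition \ref{prop:weak}, there is a compact simply connected table $K$ with exactly three wall sides $A,B,C$ such that:
\begin{itemize}
\item one free side is a gate from $A$ to $B$, and another is a gate from $B$ to $C$;
\item any two wall sides are joined by a segment missing the third.
\end{itemize}
\end{lemma}
\begin{proof}
Removing all the cuts from $\Pi$ gives a simply connected table $D$. Let $A_0,\dots,A_n$ be its wall sides, from left to right. Put $f=\min_j\delta(\cdot,A_j)$ and $Z_j=\{\delta(\cdot,A_j)=f\}$. A segment realizing $f(u)$ will be called a \emph{leg} of $u$. There is one leg for each $j$ with $u\in Z_j$, and it is orthogonal to the wall. As in Lemma \ref{lem:cuts}, legs do not cross, and an interior point of a leg has only one leg. Each bank of a cut lies in the set $Z_j$ of the adjacent side.

\textbf{Step 1.} \emph{The sets $Z_1,\dots,Z_{n-1}$ are bounded.} Put the origin on $\ell$. At infinity $\rho=\rho_0+\mu/|q|+O(|q|^{-1-\ve})$, with $\rho_0=\sqrt{2h}$, $\mu\ge0$ and $\ve>0$. Let $u=(u_1,u_2)$ with $R=|u|$ large and, say, $u_1\ge0$.

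If $u_2\le R/2$, the vertical path from $u$ to $\ell$ has length at most $\rho_0R/2+O(1)$. The bounded sides are at distance at least $\rho_0R-O(1)$.

Suppose $u_2>R/2$. Since $\rho>\rho_0$, every path from $u$ to a bounded side has length at least
\[
\rho_0u_2+\max\{c,\ \mu\log R-c'\},
\]
for some constants $c,c'>0$. Compare this with the straight path from $u$ to $(u_1+R^{1/3},0)$. Its Euclidean length is $u_2+O(R^{-1/3})$, and its point at height $t$ satisfies $|q|\ge\max\{t,R^{1/3}/2\}$. So it avoids the cuts and has length at most
\[
\rho_0u_2+\mu\left(2+\tfrac23\log R\right)+o(1).
\]
This is smaller for large $R$, whether $\mu=0$ or $\mu>0$.

\textbf{Step 2.} \emph{Some point has at least three legs.} For large $R$, the topological disc $D\cap\{|q|\le R\}$ is covered by the closed sets $Z_0$, $Z'=Z_1\cup\dots\cup Z_{n-1}$ and $Z_n$. Mark on its boundary the two ends of the semicircle, which lie in $Z_0$ and $Z_n$, and a point of $A_1$. The three resulting boundary curves lie in $Z_0\cup Z'$, in $Z'\cup Z_n$ and, by Step 1, in $Z_n\cup Z_0$. The Knaster--Kuratowski--Mazurkiewicz lemma gives a point of $Z_0\cap Z'\cap Z_n$.

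The points with at least three legs form a compact set. Let $v$ minimize $f$ on it. Then $v$ is an interior point of $D$ or a centre.

\textbf{Step 3.} \emph{Construction of gates.} Suppose that two consecutive legs of a point $u$, ending on $A_i$ and $A_j$, bound a sector of angle less than $\pi$. By the sector we mean the whole part of $D$ that the two legs cut off on that side. We claim that it contains points of $Z_i\cap Z_j$, arbitrarily close to $u$, at which $f<f(u)$.

Join the two points of the legs at distance $\ve$ from $u$. The joining segment lies in the sector and is shorter than $2\ve$, so $f<f(u)$ on it. The legs of its points stay in the sector, and as $\ve\to0$ they accumulate only on legs of $u$. So for small $\ve$ the segment is covered by $Z_i$ and $Z_j$. It is connected and meets both sets, which proves the claim.

Now take such a sector at $v$, and let $w$ minimize $f$ on the part of $Z_i\cap Z_j$ in the sector. The minimum exists, because $f$ is proper on $Z_i\cap Z_j$. By the claim $f(w)<f(v)$. Hence $w$ has exactly two legs, and they are disjoint from those of $v$. By the claim applied at $w$, they bound no angle smaller than $\pi$. So they form a gate from $A_i$ to $A_j$. (If $w$ is a centre, it is Newtonian and the gate consists of the two banks of its cut.) The gate, the two legs of $v$ and two intervals of the wall bound a pentagon, with right angles at the four vertices other than $v$.

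\textbf{Step 4.} Suppose that two adjacent sectors at $v$ have total angle at most $\pi$. Then each has angle less than $\pi$, and we let $K$ be the union of their pentagons. This case occurs if $v$ is a centre, if $v$ has at least four legs, or if some sector has angle at least $\pi$. In the remaining case there are three sectors, all of angle less than $\pi$, and we let $K$ be the union of the three pentagons.

In both cases $K$ is a table, it is convex in $D$, and it has three wall sides and the required gates. Each wall side contains the endpoint of a leg of $v$. The interior of the segment between two of these endpoints is at distance less than $f(v)$ from $v$, so it misses the wall.
\end{proof}

\subsection{Grazing trajectories}

Orient $\ell$, and let $T_s$ be the trajectory tangent to $\ell$ at $s$ in the positive direction. If the contact of $T_s$ with $\ell$ preceding $s$ exists and is transversal, let $\zeta(s)\in\Sigma$ be the state of $T_s$ there. This is an open condition on $s$, and $\zeta$ is analytic.

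\begin{lemma}\label{lem:graze}
The curve $\zeta$ is regular and has negative slope. Suppose that $\zeta(s_0)$ is defined, and that the contact of $T_{s_0}$ following $s_0$ also exists and is transversal. Then $I\circ\zeta$ is constant near $s_0$, for every analytic first integral $I$.
\end{lemma}
\begin{proof}
The normal Jacobi field of the family $T_s$ vanishes at the point of tangency. Its derivative there is not zero, because $\ell$ has non-zero curvature. Hence $\zeta'(s)$ is a non-zero vector tangent to the pencil of trajectories through that point. The pencil is the graph $p=-G'$, where $G$ is the length from the wall to that point, and $G''>0$ as in \eqref{eq:hess}. This proves the first claim.

Take a small ball in the energy level, centred at the state of $T_{s_0}$ at the tangency. Use coordinates $(q_1,q_2,\psi)$, where $\psi$ is now the signed angle between the velocity and $\ell$. From a state in the ball, follow \eqref{eq:motion} backwards, ignoring the wall near $s_0$, up to the transversal contact. Let $I^-$ be the value of $I$ there. Define $I^+$ in the same way, going forwards and reflecting at the transversal contact.

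Both functions are analytic and constant along the flow of \eqref{eq:motion}. They agree on the open set of trajectories that miss the wall near $s_0$, so they are the same function $\hat I$. If $q_2=-d$ and $\psi$ is small and points into $\Pi$, invariance under $\Phi$ gives
\[
I^-(q_1,-d,-\psi)=I(q_1,\psi)=I^+(q_1,-d,\psi).
\]
Thus $\partial_\psi\hat I=0$ on $\{q_2=-d,\ \psi=0\}$. On this set $\dot q_2=0\ne\dot q_1$. The identity $\dot q_1\partial_{q_1}\hat I+\dot q_2\partial_{q_2}\hat I+\dot\psi\,\partial_\psi\hat I=0$ then gives $\partial_{q_1}\hat I=0$ there.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weak}}

Let $I$ be an analytic first integral, and let $K$ be given by Lemma \ref{lem:three}.

\textbf{Step 1.} \emph{A minimizing connection.} Consider the sequences $(x_j)_{j\in\Z}$ with $x_j\in B$ for even $j$, $x_j\in A$ for odd $j<0$, and $x_j\in C$ for odd $j>0$. On this compact product the function
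\[
\sum_{j<0}\big(\delta(x_j,x_{j+1})-\delta(A,B)\big)+\sum_{j\ge0}\big(\delta(x_j,x_{j+1})-\delta(B,C)\big)
\]
has non-negative terms, is lower semicontinuous and is somewhere finite. Take a minimizer.

By convexity and \eqref{eq:hess}, each gate is the unique shortest segment between its two sides. So $[x_j,x_{j+1}]$ converges to the first gate as $j\to-\infty$ and to the second as $j\to+\infty$. In particular it is an arc for large $|j|$.

No $x_j$ is a corner of $K$. Otherwise, by Lemma \ref{lem:table}(c) and induction, all the $x_j$ would be endpoints of one free side, whereas they visit three wall sides. By the same lemma, the minimizing path is then a chain of segments joined by transversal elastic reflections. If no segment of the chain touches the wall at an interior point, we have a heteroclinic orbit, and $I$ is constant by Lemma \ref{lem:hyp}.

Otherwise, let $[y,z]$ be the first segment that does. Its initial state is a non-periodic point of the unstable manifold of the first gate. Let $P\ni y$ and $P'\ni z$ be the wall sides of its endpoints, and let $M$ be a side touched in between. The segment is transversal at $y$ and $z$, so these three sides are distinct by Lemma \ref{lem:table}(b). Identify $M$ with $[0,\lambda]$ by arclength, in the direction of travel.

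\textbf{Step 2.} \emph{Choice of a point of tangency.} For $y'\in P$, let $\tau(y')$ be the first point of $M$ on the segment from $y'$ to $\lambda$. For $z'\in P'$, let $\tau'(z')$ be the last point of $M$ on the segment from $0$ to $z'$. Segments do not pass through corners, so $\tau>0$ and $\tau'<\lambda$. Both functions are continuous, because segments vary continuously and an interval of the wall is not a limit of trajectories.

We have $[y,z]\cap M=[\tau(y),\tau'(z)]$. Conversely, if $\tau(y')\le\tau'(z')$, the path through $y'$, $\tau(y')$, $\tau'(z')$, $z'$ is a local geodesic, and so $[y',z']$ meets $M$. Some segment from $P$ to $P'$ misses $M$, and therefore
\[
\min\tau'<\max\tau .
\]
By transversality at $y$, every $s$ near $\tau(y)$ is a value of $\tau$. The same holds at $z$. Thus
\[
\min\tau<\tau(y)<\max\tau,\qquad\min\tau'<\tau'(z)<\max\tau'.
\]
These inequalities allow us to choose $s_0\in[\tau(y),\tau'(z)]$ with $\min\tau'<s_0<\max\tau$.

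\textbf{Step 3.} \emph{Analytic continuation.} Let $s\in[\tau(y),s_0]$. Then $\min\tau<s<\max\tau$, so the fibre $\tau^{-1}(s)$ disconnects $P$. For $y'$ in the fibre, $[y',s]\cup[s,z]$ is a geodesic, and hence meets $P'$ only at $z$. So the contact of $T_s$ preceding $s$ is a point $y_s\in P$.

If this contact were tangential, the fibre would be an interval extending from $y_s$ to an end of $P$, and it would not disconnect $P$. So the contact is transversal, and $\zeta$ is defined on a neighbourhood of $[\tau(y),s_0]$. Since $\min\tau'<s_0<\max\tau'$, the same argument shows that the contact of $T_{s_0}$ following $s_0$ is transversal.

By Lemma \ref{lem:graze}, $I\circ\zeta$ is constant near $s_0$. By analyticity it is constant near $\tau(y)$ as well. But $\zeta$ has negative slope, and $\zeta(\tau(y))$ is the initial state of $[y,z]$. By Lemma \ref{lem:hyp}, $I$ is constant. \qed

\section{The symbolic dynamics}\label{sec:symbolic}

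Theorem \ref{thm:shift} will follow from a single criterion.

\begin{prop}\label{prop:shift}
Let $\overline U$ be a table, where $U$ is an annulus obtained from $\Pi$ by removing a compact connected set $O$ and the cuts of the centres outside $O$. Suppose that no loop of least length in $\overline U$ going once around $O$ meets the wall. (Such loops need not exist.) Then the conclusions of Theorem \ref{thm:shift} hold.
\end{prop}

\subsection{Arcs with large winding number}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Let $Y$ be the universal cover, $W$ the union of its wall sides, $g$ a generator of the deck group, and $o\in Y$. Choose an infinite set $\mathcal K\subset\mathbb N$ along which $g^{\pm k}o$ converge to points $\xi_\pm$ at infinity. Since $\delta(g^{k+1}o,g^ko)$ is constant, $g$ fixes $\xi_\pm$. Let $b_\pm$ be their Busemann functions. Along $\mathcal K$, locally uniformly,
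\begin{equation}\label{eq:split}
\begin{aligned}
h_k(x,y)&:=\delta(x,g^ky)-\delta(o,g^ko)\\
&=\big[\delta(x,g^ky)-\delta(o,g^ky)\big]+\big[\delta(y,g^{-k}o)-\delta(o,g^{-k}o)\big]\longrightarrow b_+(x)+b_-(y).
\end{aligned}
\end{equation}
The function $b=b_++b_-$ is a form of the Peierls barrier \cite{Mat}. It is convex, and it is $g$-invariant because $h_k(gx,gx)=h_k(x,x)$.

\textbf{Step 1.} \emph{The minimum of $b$ on the wall.} For large $R$, the set $\overline\Pi\cap\{|q|\ge R\}$ is simply connected. Its lifts $g^jG$ are disjoint, and the frontier $\partial G$ of $G$ in $Y$ is compact. For $x\in G$, a path from $x$ to $g^kx$ crosses $\partial G$ and $g^k\partial G$. Hence $b(x)\ge2\delta(x,\partial G)-\mathrm{const}$, and $b|_W$ attains its minimum at some point $x_*$.

Let $e_\pm$ be the unit directions of the rays from $x_*$ to $\xi_\pm$. Each $b_\pm$ is $1$-Lipschitz and decreases at unit rate along its ray. So the first variation formula gives, for every direction $e$ at $x_*$,
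\begin{equation}\label{eq:db}
\partial_eb(x_*)\le-\langle e,e_++e_-\rangle .
\end{equation}

Suppose that $x_*$ is a corner. By \eqref{eq:db} and minimality, both rays run along the bank of a cut, which must then lead to a centre at infinite distance. A loop around $O$ has to leave a fixed neighbourhood of that centre, so $\delta(x,gx)\to\infty$ along the rays. This contradicts $g\xi_\pm=\xi_\pm$.

Thus $x_*$ is interior to a wall side, and $e_++e_-$ is orthogonal to the wall. If $e_++e_-=0$, the two rays form a line at bounded distance from its image under $g$. There are no flat strips, so this line is an axis. It projects to a shortest loop meeting the wall, contrary to the hypothesis.

So both rays are transversal to the wall, and \eqref{eq:db} gives $\partial_{e_\pm}b(x_*)\le-1-\langle e_+,e_-\rangle<0$.

\textbf{Step 2.} \emph{Segments are arcs.} Take points $z_\pm$ on the two rays, at a small distance $\eta$ from $x_*$, so that $b(z_\pm)<b(x_*)$. Let $X$ be a small closed interval of the wall around $x_*$. Let $x,y\in X$, and let $k\in\mathcal K$ be large.

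The first and last pieces of length $\eta$ of $[x,g^ky]$ are close to $[x_*,z_+]$ and $g^k[z_-,x_*]$. They are therefore trajectories, uniformly transversal to the wall, and $b<b(x_*)$ at their inner endpoints. By convexity $b<b(x_*)$ on the whole middle piece, which consequently misses $W$. By Lemma \ref{lem:table}(b), $[x,g^ky]$ is a collision-free arc.

By \eqref{eq:hess}, the second derivative of $h_k$ in each variable has a positive lower bound on $X\times X$, independent of $k$. So $b|_X$ is strictly convex, and its values at the ends of $X$ exceed $b(x_*)$. Discard finitely many elements of $\mathcal K$. Then, by \eqref{eq:split}, for all $k,k'\in\mathcal K$ and $x,z\in X$, the function
\[
y\mapsto h_k(x,y)+h_{k'}(y,z)
\]
is smaller at $x_*$ than at the ends of $X$.

\textbf{Step 3.} \emph{Coding.} Let $F\subset\mathcal K$ have $N$ elements, and let $(k_j)\in F^\Z$. Minimize $\sum_{j=-r}^{r-1}h_{k_j}(x_j,x_{j+1})$ over $x_j\in X$, with $x_{\pm r}=x_*$. By Step 2 the minimum is interior, so the reflection law holds for $|j|<r$. Letting $r\to\infty$ along a subsequence, we get an orbit with impacts in $X$ and winding numbers $(k_j)$.

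The sequences in $(X\times F)^\Z$ that satisfy the reflection law form a compact set. Taking the initial state embeds it in $\Sigma$ as an invariant set $\Lambda$. The projection $\Lambda\to F^\Z$ is continuous and onto, and it intertwines $\Phi$ with the shift. It is injective by Lemma \ref{lem:unique}, so it is a conjugacy. For $N\ge2$ the set $\Lambda$ contains homoclinic orbits, and Lemma \ref{lem:hyp} gives non-integrability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shift}}

(a) Let $c_i$ have abscissa $a_i$ and height $y_i>0$ above $\ell$. The circle through $c_i$ tangent to $\ell$ at abscissa $t$ has radius
\[
R_i(t)=\frac{(t-a_i)^2+y_i^2}{2y_i}.
\]
Any two of these parabolas meet. This is clear if $y_i=y_j$. If $y_i<y_j$, then $R_i(a_i)<R_j(a_i)$, while $R_i>R_j$ at infinity. By connectedness of $\R$, there is therefore a $t$ for which $\min_iR_i(t)$ is attained by two indices.

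This gives an open disc in $\Pi$ with no centre inside and at least two on its boundary. By Lemma \ref{lem:curv}(c), its completion is a table with strictly convex free sides and with corners of angle $\pi/2$. The segment between two of the corners is a simple trajectory $S\subset\Pi$ joining two centres.

Take $O=S$, with the cuts of Lemma \ref{lem:cuts}. The two banks of $S$ form a closed geodesic of the resulting table. It lifts to an axis, which is the only one because there are no flat strips. It misses the wall, so Proposition \ref{prop:shift} applies.

(b) Let $\alpha_1=2$, let $m$ be the total coefficient of $|q-c_1|^{-2}$ in $V$, and take $O=\{c_1\}$. Since $\rho>\sqrt{2m}/|q-c_1|$, every loop around $c_1$ is longer than $2\pi\sqrt{2m}$. The lengths of small circles tend to this value. So there is no shortest loop, and Proposition \ref{prop:shift} applies.

(c) We first check that $\Gamma$ is well defined. Let $n=1$ and $r=|q-c_1|$. Then $r^2\rho^2$ is a strictly convex and proper function of $\log r$, and $\Gamma$ is the circle on which it is least.

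Let $n\ge2$, and consider the loops going once around $\mathcal C$ in the completion of $\R^2\setminus\mathcal C$. Their Euclidean diameter is at least that of $\mathcal C$. So those of bounded length stay in a bounded set and away from the centres of order at least $2$, and a shortest one exists. The proof of Lemma \ref{lem:table}(a) shows that the universal cover is CAT(0) without flat strips, which gives uniqueness.

If $\ell\cap\Gamma=\emptyset$, then $\Gamma\subset\Pi$. By Lemma \ref{lem:curv}(b), the completion of $\Pi\setminus\mathcal C$ is a table. Its only shortest loop is $\Gamma$, and Proposition \ref{prop:shift} applies with $O=\mathcal C$. \qed

\section{The one-centre case and strong forces}\label{sec:one}

\subsection{A homoclinic orbit}

\begin{prop}\label{prop:one}
If $n=1$ and $1<\alpha_1<2$, then $\Phi$ has a transversal homoclinic orbit. Hence it is chaotic and not analytically integrable.
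\end{prop}
\begin{proof}
Put $c_1=0$. Use polar coordinates $(r,\phi)$ on the universal cover of the punctured plane, with $\phi$ measured from the downward vertical. The wall lifts to the curves $r\cos\phi=d$.

Consider a trajectory with $\dot\phi>0$, and let $\vartheta\in(0,\pi)$ be the angle between its velocity and the inward radial direction. Conservation of the angular momentum $r\rho\sin\vartheta$ gives
\begin{equation}\label{eq:polar}
\frac{d\log r}{d\phi}=-\cot\vartheta,\qquad\frac{d\vartheta}{d\phi}=\nu(r):=1+\frac{r\rho'}{\rho}.
\end{equation}
We have $\nu\ge\nu_0:=1-\alpha_1/2\in(0,\frac12)$, and $\nu\to\nu_0$ as $r\to0$. Let $k\ge1$ be the integer with
\[
\frac1{2k+2}\le\nu_0<\frac1{2k}.
\]

\textbf{Step 1.} \emph{A gate winding $k$ times.} The trajectory leaving the wall orthogonally at $\phi=\chi\in(0,\pi/2)$ starts with $\vartheta=\chi$. Ignoring the wall, it reaches its pericentre at the angle
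\[
\varpi(\chi)=\chi+\int_\chi^{\pi/2}\frac{d\vartheta}\nu\le(k+1)\pi-(2k+1)\chi .
\]
As $\chi\to0$ the angular momentum tends to $0$. So $r\to0$ for each fixed $\vartheta$, and $\varpi\to\pi/(2\nu_0)>k\pi$. Hence $\varpi(\chi)=k\pi$ for some $\chi\le\pi/(2k+1)$. The corresponding trajectory $Q$ is symmetric about $\phi=k\pi$, and it meets the wall orthogonally at $\phi=2k\pi-\chi$.

There is no contact in between. For $\phi\le\pi/2$ the vertical acceleration is non-negative, so $Q$ rises. By symmetry this settles the case $k=1$. Let $k\ge2$. On $[\chi,\pi/2]$, equation \eqref{eq:polar} gives
\[
\vartheta\le\frac\pi2-\frac{k\pi-\phi}{2k+2}=\frac{\pi+\phi}{2k+2}\le\frac\pi4 .
\]
So for $\pi/2\le\phi\le k\pi$ we have $r\le d\,e^{-3\pi/10}/\cos(\pi/5)<d$.

\textbf{Step 2.} \emph{Minimization.} The gate $Q$, the radii $\phi=0$ and $\phi=2k\pi$, and two intervals of the wall bound a compact table $K$. Indeed, the angle at the centre is $2k\pi\nu_0<\pi$. The wall sides are $A=\{0\le\phi\le\chi\}$ and $B=\{2k\pi-\chi\le\phi\le2k\pi\}$. On $K$ we have $r\le d/\cos\chi\le2d$.

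Let $x_0\in B$ be the point with $\phi=2k\pi$. Minimize $\sum_{j<0}(\delta(x_j,x_{j+1})-\delta(A,B))$, with $x_j\in A$ for odd $j$ and $x_j\in B$ for even $j$. As in Section \ref{sec:weak}, a minimizer exists and converges to $Q$ as $j\to-\infty$.

If some $x_j$ with $j<0$ were a corner, Lemma \ref{lem:table}(c) would force $x_j,\dots,x_0$ to be endpoints of $Q$, which is false for $x_0$. A geodesic cannot leave a wall side and return to it, so the reflections at all $x_j$ with $j<0$ are transversal.

Suppose that $[x_{-1},x_0]$ is tangent to $B$ at its first contact with $B$. At that point $r\ge d$ and $\vartheta\le\pi/2$, and the trajectory from $x_{-1}$ has swept an angle of at least $2k\pi-2\chi\ge k\pi$. Integrating \eqref{eq:polar} backwards over the angle $k\pi$, we find a point of $K$ with
\[
\log\frac rd\ge\int_0^{k\pi}\tan\frac t{2k+2}\,dt\ge\frac{k^2\pi^2}{4k+4}\ge\frac{\pi^2}8>\log2 .
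\]
This is impossible.

We have found a billiard half-orbit which comes from $Q$ and arrives transversally at $(0,-d)$. Its mirror image in the vertical axis, run backwards, continues it by an elastic reflection and converges to $Q$. This homoclinic orbit is transversal and excludes integrability, by Lemma \ref{lem:hyp}. The Birkhoff--Smale theorem gives a compact invariant set of positive entropy.
\end{proof}

\subsection{Proof of Theorems \ref{thm:rigid} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If some order equals $2$, use Theorem \ref{thm:shift}(b). Otherwise use Proposition \ref{prop:weak} when $n\ge2$, and Proposition \ref{prop:one} when $n=1$ and $\alpha_1>1$. The remaining case is the Kepler billiard, whose integral is given in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The chaotic cases of (a) follow from Proposition \ref{prop:one} and Theorem \ref{thm:shift}(b),(c). In the rest of the proof all orders exceed $2$, so $\overline\Pi\setminus\{c_1,\dots,c_n\}$ is a table.

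Consider an open disc in $\Pi$ that is tangent to $\ell$ and contains one centre. Call it \emph{absorbing} if, away from that centre, it is foliated by nested circles on which \eqref{eq:circle} is negative. No arc enters an absorbing disc. Otherwise it would touch from outside the innermost circle that it meets, and the outside of that circle is strictly convex. In particular no arc ends at the point of tangency.

Remove from $\overline\Pi$ some absorbing discs covering the centres, together with their points of tangency. Suppose that a component of what remains is simply connected and meets $\ell$ in two intervals. An orbit in this component lifts to an orbit between two fixed wall sides of the universal cover. It alternates between them by Lemma \ref{lem:table}(b). By Lemma \ref{lem:unique}, a compact invariant set has at most two points over this component.

(a) Put $c_1=0$. If $\ell$ meets $\Gamma$, then $(r\rho)'<0$ for $r<d$. So the disc $\{r<d\}$ is absorbing, and it leaves a single component of the above kind.

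(b) Take $c_1=0$, $m_1=1$ and $d=1$. Let $\Delta_\pm$ be the unit discs centred at $(\pm\ve,0)$, foliated by the circles $t\,\partial\Delta_\pm$ with $0<t<1$. For $h=m_2=\ve=0$, expression \eqref{eq:circle} equals $(1-\alpha/2)/t$. By homogeneity we can fix $\ve>0$ so that, for $h=m_2=0$, it is at most $-c/t$ with $c>0$.

Put $c_2=(0,-1+\eta)$, and let $\Delta_0$ be the disc of radius $\eta$ centred at $c_2$. For small $\eta$, the distance between $\Delta_0$ and $\Delta_\pm$ is bounded below. So we can fix small $h,m_2>0$, independent of $\eta$, for which $\Delta_\pm$ are absorbing. On the circle of radius $r\le\eta$ centred at $c_2$, expression \eqref{eq:circle} equals $(1-\alpha/2+o(1))/r$ as $\eta\to0$. Hence $\Delta_0$ is absorbing too, for small $\eta$.

The three discs leave two components, one unbounded and one lying beneath $\Delta_+\cup\Delta_-$. Each is simply connected and meets $\ell$ in two intervals. This gives at most four points.
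\end{proof}

\appendix
\section{Integrability of the Kepler billiard}

We recall the integral found in \cite{GJ}. For $V=m/|q|$, the quantities $L=q_1\dot q_2-q_2\dot q_1$ and $\mathcal A=-\dot q_1L-mq_2/|q|$ are constant along trajectories. On $\ell$ we have $L=q_1\dot q_2+d\dot q_1$, and so
\[
L^2+2d\mathcal A=q_1^2\dot q_2^2-d^2\dot q_1^2+\frac{2md^2}{|q|}.
\]
This is unchanged by the reflection $\dot q_2\mapsto-\dot q_2$. It is analytic and non-constant on $\Sigma$.

\end{document}
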